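\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\vac}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The parafermion fusion rules by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Wang determined the fusion rules of the parafermion vertex operator algebra $K(sl_2,k)$. Their proof and the later ones rest on the Verlinde formula or on vertex tensor categories. We deduce the theorem from the affine fusion rules using only the Jacobi identity. The key point is that the Taylor expansion of a correlation function along the diagonal terminates, for degree reasons. We also compute the quantum dimensions by a short independent argument.
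\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. Let $L^i=L(k,i)$, $0\le i\le k$, be the irreducible modules of the simple affine vertex operator algebra $L^0$ of $sl_2$ at level $k$. Let $e,f,h$ be its usual generators, so that $[h(m),h(n)]=2km\,\delta_{m+n,0}$. Eigenvalues of $h(0)$ are called \emph{charges}, and $H_\lambda$ denotes the Fock module of charge $\lambda$. For $\lambda\in i+2\Z$, the subspace of $L^i$ of charge $\lambda$ is
\[
L^i_\lambda=H_\lambda\otimes M^i_\lambda,\qquad
M^i_\lambda=\{v\in L^i_\lambda : h(n)v=0\text{ for }n>0\}.
\]
The parafermion algebra is $K=M^0_0$. The $M^i_\lambda$ are irreducible $K$-modules, and
\begin{equation}\label{flow}
M^i_\lambda\cong M^{k-i}_{\lambda+k}\cong M^i_{\lambda+2k};
\end{equation}
see \cite[\S4]{DLY}. Write $N(A,B;C)$ for the dimension of the space of intertwining operators of type $\binom{C}{A\;B}$. The classical affine fusion rule \cite{TK,FZ} says that $N_{ij}^l=N(L^i,L^j;L^l)$ equals $1$ if
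\[
|i-j|\le l\le\min(i+j,\,2k-i-j)\quad\text{and}\quad l\equiv i+j\pmod 2,
\]
and equals $0$ otherwise.

\begin{thm}[Dong--Wang \cite{DW}]\label{main}
Let $0\le i,j,l\le k$, $\lambda\in i+2\Z$, $\mu\in j+2\Z$ and $\nu\in l+2\Z$.
\begin{enumerate}
\item[(a)] If $\nu=\lambda+\mu$, then $N(M^i_\lambda,M^j_\mu;M^l_\nu)=N_{ij}^l$.
\item[(b)] If $\nu\not\equiv\lambda+\mu\pmod k$, then $N(M^i_\lambda,M^j_\mu;M^l_\nu)=0$.
\item[(c)] We have $M^i_\lambda\boxtimes M^j_\mu=\bigoplus_{c\,:\,N_{ij}^c=1}M^c_{\lambda+\mu}$, and the summands are pairwise inequivalent.
\end{enumerate}
\end{thm}

In the notation of \cite{DW}, $M^{i,i'}=M^i_{i-2i'}$ with $i'$ taken modulo $k$. For $\lambda=i-2i'$ and $\mu=j-2j'$, the summands in (c) are thus $M^{c,(2i'-i+2j'-j+c)/2}$. So (c) is exactly \cite[Theorem 4.2]{DW}. The other theorem of \cite{DW}, on quantum dimensions, is proved in Section~\ref{sec:qdim}.

\paragraph{Previous proofs.}
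Restricting affine intertwining operators gives the inequality $\ge$ in (a). The difficulty is to show that there are no other intertwining operators. Two methods have been used.

The first counts quantum dimensions. Dong and Wang \cite{DW} compute them from the modular $S$-matrix. Ai, Dong, Jiao and Ren \cite{ADJR}, who treat all simple Lie algebras, compute them by orbifold theory. Both then use the multiplicativity of quantum dimensions \cite{DJX}, which depends on modular invariance and on Huang's proof of the Verlinde formula \cite{H}.

The second uses simple current extensions. Creutzig, Kanade and McRae \cite{CKM} and Yamada and Yamauchi \cite{YY} apply the theorem that induction to an extension is a tensor functor; see also \cite{CKLR}. This requires the Huang--Lepowsky--Zhang tensor category, and hence the convergence and associativity of products of intertwining operators. The earlier lifting lemma of Sakuma and Yamauchi \cite{SY} also uses that associativity.

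\paragraph{What is new.}
The theorem is known; the contribution is the proof. We replace the theories just mentioned by a degree count (Lemma~\ref{diag}). It yields (b), and it yields an extension principle for intertwining operators (Proposition~\ref{ext}) that gives (a). This principle holds for every vertex operator algebra. We never compose two intertwining operators, and the proof of Theorem~\ref{main} involves no characters, categories or $C_2$-cofiniteness.

Parts (a) and (b) use only the facts recalled before the theorem and the basic calculus of vertex operators. To restate them as (c) we use the same background as \cite{DW}: every irreducible $K$-module is some $M^l_\nu$ \cite{ALY1}, and $K$ is rational \cite{ALY2,DR}, so that $A\boxtimes B=\bigoplus_C N(A,B;C)\,C$ over the irreducible $C$. These two facts play no role in computing the multiplicities.

\paragraph{Borrowed ideas.}
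Lemma~\ref{diag} is an elementary instance of the principle that formal functions along an ample subvariety are algebraic (cf.\ \cite{HM}). Recovering states from rational correlation functions is a standard device (cf.\ \cite{GG}). The injectivity argument in Section~\ref{sec:proof} is that of \cite[Proposition 11.9]{DL} and \cite[Proposition 2.9]{ADL}. Splitting off a Heisenberg exponential, as in the proof of (b), is the $Z$-operator idea of Lepowsky and Wilson (see \cite{DL}).

\section{The Jacobi identity in terms of rational functions}

This section recalls standard facts. Here and in the next section, $V$ is any vertex operator algebra, and modules are ordinary modules with weights bounded below.

Given $V$-modules $A,B,C$, put $W_0=B$, $W_1=A$, $W_\infty=C'$ (the graded dual) and $W=W_0\otimes W_1\otimes W_\infty$. For $p\in\{0,1,\infty\}$, let $a\in V$ act on the factor $W_p$ by
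\[
Y_0(a,z)=Y_B(a,z),\qquad Y_1(a,z)=Y_A(a,z-1),\qquad Y_\infty(a,z)=Y_C(a,z)^{\mathrm{transpose}}.
\]
For $w\in W$, the series $Y_p(a,z)w$ is a Laurent series in the local coordinate $t_p(z)$, where $t_0=z$, $t_1=z-1$ and $t_\infty=1/z$. The coefficient of $t_p^m$ in $Y_p(a,z)$ is the \emph{mode} $a[p,m]$.

Three scalar Laurent series, one at each $p$, are said to \emph{glue} if they are the expansions of one element of $R=\C[z^{\pm1},(z-1)^{-1}]$. A linear form $\phi$ on $W$ is a \emph{block} if the three series $\phi(Y_p(a,z)w)$ glue for all $a\in V$ and $w\in W$. The space $\B_V(W)$ of blocks has dimension $N(A,B;C)$.

Indeed, $\mathcal Y\mapsto\langle w_\infty,\mathcal Y(w_1,1)w_0\rangle$ identifies intertwining operators with the forms satisfying the Jacobi identity specialized at $1$; the inverse is conjugation by $x^{L(0)}$ \cite[Proposition 4.8]{HLZ}. In components, that identity reads
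\[
\sum_p\operatorname{Res}_p\, g(z)\,\phi(Y_p(a,z)w)\,dz=0\qquad(g\in R).
\]
This is equivalent to gluing, by the residue theorem and partial fractions.

Next we recall locality and associativity on a single module \cite{FHL}. Let $S_p$ be the ring of power series in $t_p(z_1),\dots,t_p(z_n)$ with these $n$ variables inverted. For $F\in S_p$, let
\[
F^\sharp=F(z+x_1,\dots,z+x_{n-1},z),
\]
expanded in nonnegative powers of $x=(x_1,\dots,x_{n-1})$. This is the Taylor expansion of $F$ along the diagonal. Its coefficients are well-defined Laurent series in $t_p(z)$, because $F$ has finitely many terms of each total degree. For $s\in\Q$ and $n\ge 2$ we also put $((z_1/z_n)^sF)^\sharp=(1+x_1/z)^sF^\sharp$.

Given $a_1,\dots,a_n\in V$, let $P=\prod_{r<r'}(z_r-z_{r'})^d$, where $d$ is a common order of locality. Then $P\,Y_p(a_1,z_1)\cdots Y_p(a_n,z_n)$ does not depend on the order of the factors. Hence, for any linear form $\phi$ on $W$ and any $w\in W$,
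\begin{equation}\label{F}
F_p:=P\,\phi\bigl(Y_p(a_1,z_1)\cdots Y_p(a_n,z_n)w\bigr)\in S_p .
\end{equation}
Associativity says that
\begin{equation}\label{assoc}
F_p^\sharp=\phi\bigl(Y_p(v(x),z)w\bigr),\qquad
v(x)=P^\sharp\, Y(a_1,x_1)\cdots Y(a_{n-1},x_{n-1})a_n\in V[[x]].
\end{equation}
(For $n=2$ this is the usual statement. For larger $n$, substitute for $z_2,\dots,z_n$ by induction; then, in each coefficient, multiply by a high power of $z_1-z$, apply the case $n=2$, and cancel the power of $x_1$. The case $p=\infty$ follows by transposition.) What matters is that $v(x)$ does not depend on $p$.

\section{The degree count and the extension principle}

\begin{lem}\label{diag}
Let $F_0\in S_0$, $F_1\in S_1$ and $F_\infty\in(z_1/z_n)^sS_\infty$, where $s\in\Q$. Suppose that for each monomial $x^m$, its coefficients in $F_0^\sharp,F_1^\sharp,F_\infty^\sharp$ glue. Then $F_0,F_1,F_\infty$ are the expansions of one element of $\C[z_r^{\pm1},(z_r-1)^{-1}:1\le r\le n]$. In particular, $F_\infty$ has only integral exponents.
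\end{lem}

\begin{proof}
After multiplying by a power of $\prod_r z_r(z_r-1)$, we may assume that $F_0$ and $F_1$ are power series. Let $D$ be an upper bound for the total degree in $z_1,\dots,z_n$ of the terms of $F_\infty$. Let $g_m\in R$ be the glued coefficient of $x^m$. It has no pole at $0$ or $1$, so it is a polynomial. Its expansion at $\infty$ shows that $\deg g_m\le D-|m|$. Hence $g_m=0$ for $|m|>D$, and
\[
G=\sum_m g_m(z_n)\prod_{r<n}(z_r-z_n)^{m_r}
\]
is a polynomial with $(F_p-G)^\sharp=0$ for all $p$.

The operation $\sharp$ preserves total degree (measured from the point $1$ when $p=1$). So each homogeneous component of $F_p-G$ is a finite sum of monomials whose Taylor expansion along the diagonal vanishes. Such a sum is zero. Thus $F_p=G$.
\end{proof}

\begin{prop}\label{ext}
Let $X_p\subset W_p$ be a subspace that generates $W_p$ under the modes, and put $X=X_0\otimes X_1\otimes X_\infty$. Let $\phi$ be a linear form on $W$ such that the three series $\phi(Y_p(a,z)u)$ glue for all $a\in V$ and all $u\in X$. Then some block $\Phi\in\B_V(W)$ agrees with $\phi$ on $X$.
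\end{prop}

\begin{proof}
Let $u\in X$. By \eqref{assoc}, Lemma~\ref{diag} applies, with $s=0$, to the series \eqref{F} for $w=u$. Dividing by $P$, we get a rational function $\langle a_1,\dots,a_n;u\rangle$ of $z_1,\dots,z_n$, with poles only where $z_r\in\{0,1,\infty\}$ or $z_r=z_{r'}$. It is multilinear and, by locality, symmetric in the pairs $(a_r,z_r)$. For $n=0$ we take it to be $\phi(u)$.

Let $E_r[p,m]$ be the operation that expands such a function in $z_r$ at $p$, the other variables being generic, and takes the coefficient of $t_p(z_r)^m$. The result is a rational function of the other variables, with poles of the same kind. Define
\begin{equation}\label{def}
\Phi\bigl(a_1[p_1,m_1]\cdots a_n[p_n,m_n]\,u\bigr)
=E_1[p_1,m_1]\cdots E_n[p_n,m_n]\,\langle a_1,\dots,a_n;u\rangle .
\end{equation}
By the construction of the rational function,
\begin{equation}\label{same}
\text{if $p_1=\dots=p_n$, the right side of \eqref{def} is $\phi\bigl(a_1[p_1,m_1]\cdots a_n[p_n,m_n]u\bigr)$.}
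\end{equation}

\emph{$\Phi$ is well defined.} Expansions at distinct points $p\ne p'$ commute, because $(z_r-z_{r'})^{-1}$ is holomorphic at $(p,p')$. So the right side of \eqref{def} is unchanged when adjacent modes at distinct points are swapped. It therefore defines a linear form on $\bigotimes_p(T_p\otimes X_p)$, where $T_p$ is the tensor algebra on the symbols $a[p,m]$ (linear in $a$). The evaluation maps $T_p\otimes X_p\to W_p$ are onto. So it suffices to show that the form vanishes when one factor is a relation $\rho\in\ker(T_p\otimes X_p\to W_p)$ and each of the other two is a word in the modes tensored with a vector.

In each term of $\rho$, put its modes rightmost and apply their operations $E$. Summing over the terms leaves a rational function $Q$ of the variables belonging to the other two words. Now expand $Q$ in all these variables \emph{at $p$}. By \eqref{same}, each coefficient is the value of $\phi$ on a tensor whose $p$-th factor is a product of modes applied to the image of $\rho$ in $W_p$. That image is zero. Hence $Q=0$, and so its expansions at the other two points vanish as well.

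\emph{$\Phi$ is a block.} Let $w=a_2[p_2,m_2]\cdots a_n[p_n,m_n]u$; such vectors span $W$. By \eqref{def}, the three series $\Phi(Y_p(a_1,z_1)w)$ are the expansions of
\[
E_2[p_2,m_2]\cdots E_n[p_n,m_n]\,\langle a_1,\dots,a_n;u\rangle\in R .
\]
Finally, the case $n=0$ of \eqref{def} says that $\Phi=\phi$ on $X$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $V=L^0$, and let $U=L^0_0=H_0\otimes K$ be its subalgebra of charge zero. Put
\[
W=L^j\otimes L^i\otimes(L^l)',\qquad
X=L^j_\mu\otimes L^i_\lambda\otimes(L^l_\nu)',\qquad
M=M^j_\mu\otimes M^i_\lambda\otimes(M^l_\nu)'.
\]
Each factor $X_p$ of $X$ is nonzero, so it generates the irreducible module $W_p$.

The free-field vertex operator of type $\binom{H_{\lambda+\mu}}{H_\lambda\;H_\mu}$ (see \cite{DL}) gives a nonzero $H_0$-block $\beta$. If $\psi\in\B_K(M)$, then $\beta\otimes\psi$ is a $U$-block, because $Y_p(a\otimes b,z)=Y_p(a,z)\otimes Y_p(b,z)$ and $R$ is a ring.

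\begin{proof}[Proof of (a)]
Let $\nu=\lambda+\mu$. We claim that restriction $\B_V(W)\to\B_U(X)$ is bijective.

\emph{It is onto.} Extend $\phi\in\B_U(X)$ to $W$ by zero on all other triples of charge spaces. Let $u\in X$. If $a\in V$ has charge zero, the series $\phi(Y_p(a,z)u)$ glue by hypothesis. If $a$ has nonzero charge, all three vanish. So Proposition~\ref{ext} applies.

\emph{It is one-to-one.} Suppose that $\Phi\in\B_V(W)$ vanishes on $X$. The residue theorem for $a=h$ shows that $\Phi$ vanishes on $L^j_{\mu'}\otimes X_1\otimes X_\infty$ for all $\mu'\ne\mu$. Hence
\[
Z=\{y\in W_1\otimes W_\infty:\Phi(W_0\otimes y)=0\}
\]
contains $X_1\otimes X_\infty$. A rational function whose expansion at $0$ vanishes is zero, so $Z$ is stable under the modes at $1$ and at $\infty$. Thus $Z=W_1\otimes W_\infty$ and $\Phi=0$.

It follows that $\dim\B_U(X)=N_{ij}^l\le1$. The map $\psi\mapsto\beta\otimes\psi$ embeds $\B_K(M)$ in $\B_U(X)$. Conversely, a nonzero $U$-block gives a nonzero $K$-block when we fix suitable vectors in the three Fock factors. Hence $\dim\B_K(M)=N_{ij}^l$.
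\end{proof}

\begin{proof}[Proof of (b)]
Let $0\ne\psi\in\B_K(M)$ and put $s=(\lambda+\mu-\nu)/k$. We must show that $s\in\Z$.

The third module of the $U$-block $\phi=\beta\otimes\psi$ is $H_{\lambda+\mu}\otimes M^l_\nu$. This is the space $L^l_\nu$ with a modified action $\widetilde Y$, in which $h(z)$ is replaced by $h(z)+ks/z$ and $K$ acts as before. So $\phi$ is a nonzero form on $X$. Choose $u\in X$ with $\phi(u)\neq0$, and put
\[
F_p=(z_1-z_2)^2\,\phi\bigl(Y_p(e,z_1)Y_p(f,z_2)u\bigr),\qquad v(x)=x^2Y(e,x)f\in U[[x]].
\]
Here the $Y_p$ are the unmodified actions on $W$, and the product preserves $X$. By \eqref{assoc}, $F_p^\sharp=\phi(Y_p(v(x),z)u)$. Since $v(0)=k\vac$, we have $F_\infty\ne0$.

For $n>0$ we have $h(n)f=0$ and $[h(n),Y(e,x)]=2x^nY(e,x)$, so $h(n)v(x)=2x^nv(x)$. Therefore
\[
v(x)\in\exp\Bigl(\sum_{n>0}\frac{h(-n)x^n}{kn}\Bigr)\vac\otimes K[[x]].
\]
The vertex operator of the first factor is the normally ordered exponential of $\frac1k\int_z^{z+x}h(y)\,dy$. Adding $ks/y$ to $h(y)$ multiplies it by $(1+x/z)^s$. Thus
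\[
\widetilde Y(v(x),z)=(1+x/z)^s\,Y(v(x),z).
\]
Since $\phi$ is a block for the modified action, $F_0$, $F_1$ and $(z_1/z_2)^sF_\infty$ satisfy the hypothesis of Lemma~\ref{diag}. So $(z_1/z_2)^sF_\infty$ has only integral exponents. As $0\ne F_\infty\in S_\infty$, this forces $s\in\Z$.
\end{proof}

\begin{proof}[Proof of (c)]
Put $\sigma=\lambda+\mu$. By (b) and \eqref{flow}, every irreducible module occurring in $M^i_\lambda\boxtimes M^j_\mu$ is isomorphic to some $M^c_\sigma$. These modules are pairwise inequivalent, because (a) gives $N(K,M^c_\sigma;M^{c'}_\sigma)=N_{0c}^{c'}=\delta_{c,c'}$. By (a) again, $M^c_\sigma$ has multiplicity $N_{ij}^c$.
\end{proof}

\section{Quantum dimensions}\label{sec:qdim}

This section is independent of the preceding proof. For $0<q<1$ put $\chi(A)=\operatorname{tr}_Aq^{L(0)}$. By definition, $\operatorname{qdim}_KA=\lim_{q\to1}\chi(A)/\chi(K)$. We write $\sim$ when a ratio tends to $1$ as $q\to1$. The following formula can also be read off from the modular transformations of string functions \cite{KP}, which we do not need.

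\begin{thm}[Dong--Wang \cite{DW}]
With $\kappa=k+2$, we have
$\displaystyle\operatorname{qdim}_KM^i_\lambda=\frac{\sin(\pi(i+1)/\kappa)}{\sin(\pi/\kappa)}$.
\end{thm}

\begin{proof}
Put $\varphi=\prod_{n\ge1}(1-q^n)$ and $m_\lambda=\chi(M^i_\lambda)$, so that $\chi(L^i_\lambda)=q^{\lambda^2/4k}m_\lambda/\varphi$. Each $L(0)$-eigenspace of $L^i$ is a finite-dimensional $sl_2$-module, so $\chi(L^i_{\lambda'})\le\chi(L^i_\lambda)$ when $|\lambda'|\ge|\lambda|$. Hence $\limsup m_{\lambda'}/m_\lambda\le1$ for such pairs. By \eqref{flow}, $m_{\lambda'}$ is $2k$-periodic in $\lambda'$, so this holds for all pairs. Thus $m_{\lambda'}\sim m_\lambda$. Summing over the finitely many residue classes gives
\[
\chi(L^i)\sim m_\lambda\,\theta_i/\varphi,\qquad \theta_i=\sum_{n\in i+2\Z}q^{n^2/4k}.
\]
Comparison with the Gaussian integral shows that $\theta_i\sim\theta_0$. Therefore $\chi(M^i_\lambda)/\chi(K)\sim\chi(L^i)/\chi(L^0)$.

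Put $q=\exp(-2\pi y)$. The Weyl--Kac character formula \cite{Kac}, followed by Poisson summation, gives
\[
\chi(L^i)=\varphi^{-3}\sum_{n\in i+1+2\kappa\Z}n\,q^{(n^2-1)/4\kappa}
=C(y)\sum_{r\ge1}r\,\sin\frac{\pi r(i+1)}{\kappa}\,\exp\Bigl(-\frac{\pi r^2}{2\kappa y}\Bigr),
\]
where $C(y)>0$ does not depend on $i$. The term $r=1$ is nonzero and dominates as $y\to0$. The formula follows.
\end{proof}

\end{document}
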